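\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Second-order behavior of the time constant\\ in Bernoulli first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Bernoulli first-passage percolation on $\Z^d$, $d\ge2$, each edge (or each vertex) has passage time $0$ with probability $\epsilon$ and $1$ otherwise. Basdevant, Gou\'er\'e and Th\'eret showed that the gap between $\|z\|_1$ and the time constant $\mu_\epsilon(z)$ is equivalent to a multiple of $\epsilon^{1/d_1(z)}$ as $\epsilon\to0$, where $d_1(z)$ counts the non-zero coordinates of $z$. We prove that, in every dimension and every direction, the expansion continues with a term $D(z)\epsilon^{2/d_1(z)}$. When no coordinate of $z$ vanishes, we express $D(z)$ explicitly through the first-order constant and bound the remainder by a higher power of $\epsilon$.
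\end{abstract}

\section{Introduction and main results}

\paragraph{Background.}
First-passage percolation, which goes back to Hammersley and Welsh \cite{HW}, turns $\Z^d$ into a random metric space by giving independent passage times to its edges or vertices; see \cite{ADH,Kesten}. At large scale the metric is described by a deterministic function, the time constant, which can almost never be computed. One can instead expand it around a trivial case. For Bernoulli passage times the first term of this expansion is known, and we obtain the second.

\paragraph{Bernoulli bond first-passage percolation on $\Z^d$.}
Let $d\ge2$. Declare each nearest-neighbor edge open with probability $\epsilon$, independently. Crossing an open edge takes time $0$ and crossing any other edge takes time $1$. Let $\bT_\epsilon(a,b)$ be the least time of a path from $a$ to $b$. For $z\in\R^d$, the time constant
\[
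\bmu_\epsilon(z)=\lim_{n\to\infty}\frac{\bT_\epsilon(0,\lfloor nz\rfloor)}n
\]
exists almost surely. It is convex, homogeneous and invariant under the symmetries of the lattice, and $\bmu_0=\|\cdot\|_1$.

\paragraph{Known behavior near $\epsilon=0$.}
For $z\ne0$, let $d_1=d_1(z)$ be the number of non-zero coordinates and put $d_2=d-d_1$. We need the geometric and harmonic means
\[
\gamma(z)=\prod_{z_i\ne0}|z_i|^{1/d_1},\qquad \eta(z)=d_1\Big(\sum_{z_i\neq0}\frac1{|z_i|}\Big)^{-1}.
\]
Basdevant, Gou\'er\'e and Th\'eret \cite[Theorem 1]{BGT} proved that, for some constant $\bC(d_1,d_2)>0$,
\begin{equation}\label{e:bgtbond}
\bmu_\epsilon(z)=\|z\|_1-\bC(d_1,d_2)\gamma(z)\epsilon^{1/d_1}+o(\epsilon^{1/d_1}).
\end{equation}
They later studied the first order in a continuum model \cite{BGT2}. Exact formulas exist for several oriented planar models \cite{JPS,Sep,BG}. For the non-oriented model we know of no rate of convergence in \eqref{e:bgtbond}, in any dimension or direction.

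\paragraph{Main result.}
Throughout the paper, $\alpha=1/(2d+1)$.

\begin{theorem}\label{t:bond}
For every $d\ge2$ and every $z\in\R^d\setminus\{0\}$ there is a real number $\bD(z)$ such that, as $\epsilon\to0$,
\[
\bmu_\epsilon(z)=\|z\|_1-\bC(d_1,d_2)\gamma(z)\epsilon^{1/d_1}-\bD(z)\epsilon^{2/d_1}+o(\epsilon^{2/d_1}).
\]
If $d_2=0$, the remainder is $O(\epsilon^{(2+\alpha)/d})$ and
\[
\bD(z)=\Big(\frac12-\frac1d\Big)\frac{\bC(d,0)^2\gamma(z)^2}{\eta(z)}.
\]
\end{theorem}

\paragraph{Bernoulli site first-passage percolation on $\Z^d$.}
Now let each vertex be open with probability $\epsilon$. The time of a path is the number of its closed vertices, the last vertex excluded. Write $T_\epsilon$ and $\mu_\epsilon$ for the passage time and the time constant, which has the properties listed above. By \cite[Theorem 2]{BGT}, for some constant $C(d_1,d_2)>0$,
\begin{equation}\label{e:bgtsite}
\mu_\epsilon(z)=\|z\|_1-C(d_1,d_2)\gamma(z)\epsilon^{1/d_1}+o(\epsilon^{1/d_1}).
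\end{equation}

\begin{theorem}\label{t:site}
For every $d\ge2$ and every $z\in\R^d\setminus\{0\}$ there is a real number $D(z)$ such that, as $\epsilon\to0$,
\[
\mu_\epsilon(z)=\|z\|_1-C(d_1,d_2)\gamma(z)\epsilon^{1/d_1}-D(z)\epsilon^{2/d_1}+o(\epsilon^{2/d_1}).
\]
If $d_2=0$, the remainder is $O(\epsilon^{(2+\alpha)/d})$ and
\[
D(z)=\frac12\,\frac{C(d,0)^2\gamma(z)^2}{\eta(z)}.
\]
\end{theorem}

In the other directions we have the following information on the coefficients.

\begin{prop}\label{p:coef}
If $d_1=1$, then $D(z)/\|z\|_1$ and $\bD(z)/\|z\|_1$ depend only on $d$. If $d_1\ge2$, then, for a constant $K_d$ depending only on $d$,
\[
\frac12C(d_1,d_2)^2\le\frac{D(z)\eta(z)}{\gamma(z)^2}\le K_d,\qquad
\Big(\frac12-\frac1{d_1}\Big)\bC(d_1,d_2)^2\le\frac{\bD(z)\eta(z)}{\gamma(z)^2}\le K_d.
\]
If $d=d_1=2$, then
\begin{align*}
\mu_\epsilon(z)&=\|z\|_1-2\sqrt{|z_1z_2|\,\epsilon}-\|z\|_1\,\epsilon+O(\epsilon^{11/10}),\\
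\bmu_\epsilon(z)&=\|z\|_1-2\sqrt{2|z_1z_2|\,\epsilon}+O(\epsilon^{11/10}).
\end{align*}
\end{prop}

So the errors in \eqref{e:bgtbond} and \eqref{e:bgtsite} are always $O(\epsilon^{2/d_1})$. They have exactly this order when $d_1\ge2$ in the site model, and when $d_1\ge3$ in the bond model. The two correction terms of the planar site model agree with those of the exact formula for last-passage percolation with geometric weights \cite{JPS}.

Two refinements are not proved here. When $d_1\ge2$ and $d_2\ge1$, we expect the two ratios bounded in Proposition \ref{p:coef} to depend only on $(d_1,d_2)$. When $d_2=0$, we expect the remainder to be $O(\epsilon^{3/d})$.

\paragraph{Strategy of the proof and organization of the paper.}
Call score of a path the time it saves with respect to the $\ell^1$ norm. In \cite{BGT} the best score at a given position is compared with the best score in a Poisson model. We exchange the roles of score and position: we fix the score, and ask how far one must go in the diagonal direction to achieve it. This distance has the law of a passage time in a model with geometric weights (Lemma \ref{l:law}). The identity is exact, and it accounts for non-oriented paths.

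After rescaling by $\delta\sim\epsilon^{1/d_1}$, the new model is a discretization of a Poisson model whose cost is a Lipschitz function of the particles. Rounding weights down saves $\delta/2$ per particle on average. We show that, up to $O(\delta^{1+\alpha})$, the whole discretization acts as a linear perturbation of the cost. Concavity then provides a one-sided derivative, which is the second-order term. If $d_2=0$, the score prescribes the number of particles, and the derivative is explicit.

Several ingredients have precedents. Lemma \ref{l:law} rests on the lack of memory familiar from Richardson's growth model \cite{Richardson}. It is close in spirit to the couplings of Basdevant and Gerin \cite{BG} for planar increasing paths with gaps. The link between shifted weights, concavity and the length of geodesics goes back to \cite{HW}; see \cite{KRS}. Lemma \ref{l:moment} is a first-moment bound of greedy lattice animal type \cite{CGGK}. From \cite{BGT} we use \eqref{e:bgtbond}, \eqref{e:bgtsite} and the values of the planar constants.

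Section \ref{s:site} treats the site model. Section \ref{s:bond} treats the bond model, which needs one more argument. Lemma \ref{l:law} is proved in the Appendix.

\section{Proof of Theorem \ref{t:site}: the site case}\label{s:site}

\subsection{Setting and notations}

Write $m=d_1$ and $C=C(d_1,d_2)$. We identify $\R^m$ with $\R^m\times\{0\}^{d_2}$, and by symmetry we take $z\in(0,\infty)^m$. Sites are written $a=(x,v)\in\Z^m\times\Z^{d_2}$. The unit vectors $e_1,\dots,e_m$ are \emph{forward}, their opposites are \emph{backward}, and the other unit vectors are \emph{vertical}. Put
\[
\delta=(-\log(1-\epsilon))^{1/m}.
\]
We always assume that $\epsilon$ is small enough, depending on $d$ and $z$. The letter $K$ and the symbol $O(\cdot)$ involve constants that depend only on $d$ and $z$, unless stated otherwise. Finally, $\N=\{0,1,\dots\}$.

Let $\one=(1,\dots,1)\in\R^m$. For $x\in\R^m$ put $\av x=\frac1m\sum_jx_j$ and $\bar x=x-\av x\one$. Let $H=\{x:\av x=0\}$. The set $\Gamma=\{\bar x:x\in\Z^m\}$ is a lattice in $H$, with fundamental domain
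\[
F=\Big\{\sum_{j<m}t_j\bar e_j:\ -\tfrac12\le t_j<\tfrac12\Big\}.
\]
The barycenter of $F$ is $0$, and two coordinates of a point of $F$ differ by at most $1$. Let $dy$ be the Lebesgue measure on $H$ that gives mass $1$ to $F$. If $m=1$, then $H=\{0\}$ and $dy$ is a Dirac mass.

For $y\in H$, set $N(y)=-\min_jy_j$. This function is subadditive and positively homogeneous, and $\|y\|_\infty/m\le N(y)\le\|y\|_\infty$. Moreover
\begin{equation}\label{e:N}
\av x=N(\bar x)+\min_jx_j\qquad(x\in\R^m).
\end{equation}
Since $\det(\bar e_1,\dots,\bar e_{m-1},\one)=1$, the map
\begin{equation}\label{e:cov}
(y,w)\longmapsto y+(N(y)+w)\one
\end{equation}
sends the measure $dy\,dw$ on $H\times\R_+$ to Lebesgue measure on $\R_+^m$. We write $L_y$ for the linear form $x\mapsto-x_j$, where $j$ is the first index minimizing $y_j$. Thus $N(y)=L_y(y)$.

The function $\sigma_\epsilon=\|\cdot\|_1-\mu_\epsilon$ is concave and homogeneous on $(0,\infty)^m$, hence superadditive. For $u>N(\bar z)$, define
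\[
f_\epsilon(u)=\frac{\sigma_\epsilon(\bar z+u\one)}\delta,\qquad f(u)=C\gamma(\bar z+u\one).
\]
The function $f_\epsilon$ is concave. It is strictly increasing, because $\sigma_\epsilon(\one)>0$. By \eqref{e:bgtsite}, $f_\epsilon\to f$ pointwise. The function $f$ is a smooth increasing bijection onto $(0,\infty)$, with
\begin{equation}\label{e:f}
f(\av z)=\theta_0:=C\gamma(z),\qquad f'(\av z)=\frac{C\gamma(z)}{\eta(z)}.
\end{equation}
Hence $u_\epsilon(\theta):=f_\epsilon^{-1}(\theta)$ is defined for all $\theta\in J:=[\theta_0/2,2\theta_0]$, and $u_\epsilon(\theta)\to f^{-1}(\theta)$. Our task is to expand $u_\epsilon$. All estimates below are uniform in $\theta\in J$.

\subsection{A related discrete model}\label{s:discrete}

\subsubsection{The model}

We work in space-time $\Z^d\times\Z$. The \emph{level} of a point $(x,v,t)$ is $s=m\av x-t$, and its \emph{abscissa} is $\av x$. A \emph{line} is an orbit of the translation by $(\one,0,m)$. Lines are labeled by $(\bar x,v,s)\in\Gamma\times\Z^{d_2}\times\Z$.

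For each line $\ell$ and each $k\in\N$, let $\omega(\ell,k)$ be an independent Bernoulli variable of mean $\epsilon$. A \emph{walk} starts at the origin of space-time and makes moves of two sorts:
\begin{itemize}
\item a \emph{step} from $(a,t)$ to $(a+e,t+1)$, where $e$ is a unit vector or $0$;
\item a \emph{jump} from $(a,t)\in\ell$ to $(a+k\one+e,t+km)$, where $e$ is a unit vector and $\omega(\ell,k)=1$.
\end{itemize}
A step has the following effects.
\[
\begin{array}{c|cccc}
e&\text{forward}&\text{vertical}&0\text{ (waiting)}&\text{backward}\\\hline
\text{change of level}&0&-1&-1&-2\\
\text{change of abscissa}&1/m&0&0&-1/m
\end{array}
\]
Compared with the step in direction $e$, a jump gains one more level and adds $k$ to the abscissa.

Let $\cA$ be the set of endpoints of walks. It is stable under translation by $(\one,0,m)$. Let $U(\ell)$ be the least abscissa of a point of $\cA\cap\ell$. Since times are non-negative, $U(y,v,s)\ge s/m$.

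\subsubsection{Link with the original model}

\begin{lemma}\label{l:law}
The set $\cA$ has the same law as $\{(a,t)\in\Z^d\times\N:T_\epsilon(0,a)\le t\}$.
\end{lemma}

The proof is in the Appendix. Fix $\theta\in J$ and $n\ge1$. Put $S=\lfloor n\theta\rfloor$, let $y^{(n)}\in\Gamma$ satisfy $n\bar z\in\delta y^{(n)}+\delta F$, and set
\[
U_n=\delta\,U(y^{(n)},0,S).
\]

\begin{lemma}\label{l:limit}
As $n\to\infty$, $U_n/n\to u_\epsilon(\theta)$ in probability.
\end{lemma}

\begin{proof}
Let $u>N(\bar z)$. Choose $x^{(n)}\in\Z^m$ with projection $y^{(n)}$ on $H$ and with $|\av{x^{(n)}}-nu/\delta|\le1$. It stays at bounded distance from $n(\bar z+u\one)/\delta$. Therefore $(m\av{x^{(n)}}-T_\epsilon(0,x^{(n)}))/n\to f_\epsilon(u)$ almost surely. By Lemma \ref{l:law},
\[
\P\big[U_n\le\delta\av{x^{(n)}}\big]=\P\big[m\av{x^{(n)}}-T_\epsilon(0,x^{(n)})\ge S\big].
\]
This tends to $1$ if $u>u_\epsilon(\theta)$ and to $0$ if $u<u_\epsilon(\theta)$.
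\end{proof}

\subsection{A related semi-continuous model}

\subsubsection{The model}

Let $\xi$ be a Poisson process on $H\times\R_+\times\Z^{d_2}\times\Z$, with intensity $dy\,dw$ times counting measure. We write $dp$ for this intensity. We will use the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $G\ge0$,
\[
\E\sum_{p_1,\dots,p_k\in\xi\text{ distinct}}G(p_1,\dots,p_k,\xi)=\int\E\,G(p_1,\dots,p_k,\xi\cup\{p_1,\dots,p_k\})\,dp_1\cdots dp_k.
\]
A point $p=(y,w,v,s)$ of $\xi$ is a \emph{particle} of \emph{weight} $w$. It is entered at $(v,s)$ and left at $(v^+,s^+)=(v,s+1)$. With the bond case in mind, we record that
\begin{equation}\label{e:unit}
s^+-s+\|v^+-v\|_1=1.
\end{equation}

Consider a sequence $\pi=(p_1,\dots,p_R)$ of particles. Set $y_0=0$, $(v_0^+,s_0^+)=(0,0)$, $y_{R+1}=n\bar z$ and $(v_{R+1},s_{R+1})=(0,S)$. From now on, a subscript $i$ refers to the position in such a sequence. Define the \emph{slacks}
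\[
\Sigma_i=s_i^+-s_{i+1}-\|v_{i+1}-v_i^+\|_1\quad(0\le i\le R),\qquad\Sigma=\sum_{i=0}^R\Sigma_i.
\]
We call $\pi$ a \emph{route} if its particles are distinct and all $\Sigma_i\ge0$. Summing over $i$ gives
\begin{equation}\label{e:slack}
\Sigma+\sum_{i=0}^R\|v_{i+1}-v_i^+\|_1\le R-S,
\end{equation}
and $\Sigma=R-S$ when $d_2=0$. Let $\chi_i=1$ if $m=1$ and $v_{i+1}=v_i$, and $\chi_i=0$ otherwise. Put
\[
W(\pi)=\sum_{i=1}^Rw_i+\sum_{i=0}^RN(y_{i+1}-y_i),\qquad\Phi(\pi)=\sum_{i=1}^R\Big(\frac12-\chi_i\Big).
\]
For small $a\ge0$, define
\[
\Lambda_\theta(a)=\liminf_{n\to\infty}\frac1n\,\E\min_\pi\big(W(\pi)-a\Phi(\pi)\big),
\]
where the minimum is over routes. This function does not involve $\epsilon$.

An index $i\in\{2,\dots,R\}$ is \emph{bad} if $w_i\le4\delta$, or if $m\ge2$ and the two smallest coordinates of $y_i-y_{i-1}$ differ by at most $4\delta$. Let $B(\pi)$ be one plus the number of bad indices. In particular, $\pi$ has at most $B(\pi)$ particles of weight at most $4\delta$. The next lemma is proved in Section \ref{s:moment}.

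\begin{lemma}\label{l:moment}
Almost surely, only finitely many routes have $W$ below any given bound. There are a constant $K_1$ depending only on $d$, and a random variable $Z\ge0$ with $\E Z\le K$, such that every route satisfies
\[
R\le K_1\gamma(z)\Big(n+\frac{W-n\av z}{\eta(z)}\Big)+Z,\qquad B\le K\delta^\alpha(W+R)+Z.
\]
\end{lemma}

We also need a reference route $\pi^*$. For $s=0,\dots,S-1$, it takes the lightest particle of level $s$ with $v=0$ and $y\in F$. These weights are exponential of mean $1$. So $R(\pi^*)=S$ and $\E[W(\pi^*)^2]\le Kn^2$.

A \emph{cost} is a measurable function $c$ of the route with $|c-W|\le K\delta(R+1)$.

\begin{lemma}\label{l:apriori}
Every cost attains its minimum. Let $\pi$ be a minimizer of a cost, or more generally a random route with $W(\pi)\le W(\pi^*)+K\delta(R(\pi)+n)$. Then
\[
\E[W(\pi)+R(\pi)]\le Kn,\qquad\E B(\pi)\le K\delta^\alpha n+K.
\]
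\end{lemma}

\begin{proof}
Lemma \ref{l:moment} gives $R\le K(W+n)+Z$. For small $\delta$, a cost is therefore at least $W/2-K(n+Z)$, so it attains its minimum. Comparing a minimizer with $\pi^*$ gives the stated hypothesis. That hypothesis implies $W(\pi)\le2W(\pi^*)+K(n+Z)$, and Lemma \ref{l:moment} concludes.
\end{proof}

For two costs we write $c\approx c'$ when
\[
\limsup_{n\to\infty}\frac1n\big|\E\min c-\E\min c'\big|\le K\delta^{1+\alpha}.
\]
By Lemma \ref{l:apriori}, this holds as soon as
\begin{equation}\label{e:criterion}
\big|\E[c(\pi)-c'(\pi)]\big|\le K\delta\,\E B(\pi)
\end{equation}
for some minimizer $\pi$ of $c$, and also for some minimizer $\pi$ of $c'$.

\subsubsection{Link between the discrete model and the semi-continuous model}

The main result of this section is the following.

\begin{prop}\label{p:link}
We have $u_\epsilon(\theta)=\Lambda_\theta(\delta)+O(\delta^{1+\alpha})$.
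\end{prop}

We couple the two models by means of a randomly shifted grid. Let $X$ be uniform in $F$ and independent of $\xi$. For $y\in H$, let $\hat y$ be the point of $\delta(X+\Gamma)$ such that $y\in\hat y+\delta F$. Put $\hat w=\delta\lfloor w/\delta\rfloor$. The \emph{cell} of a particle is $(\hat y,\hat w,v,s)$. For a line $\ell=(y,v,s)$, set $\omega(\ell,k)=1$ if and only if some particle has cell $(\hat0+\delta y,\delta k,v,s)$. Each cell has mass $\delta^m=-\log(1-\epsilon)$, so $\omega$ has the required law.

By convention $\hat y_{R+1}=\hat0+\delta y^{(n)}$. Let $\hat\chi_i=1$ if $\hat y_{i+1}=\hat y_i$ and $v_{i+1}=v_i$, and $\hat\chi_i=0$ otherwise. Define the cost
\[
\hat c(\pi)=\sum_{i=1}^R(\hat w_i+\delta\hat\chi_i)+\sum_{i=0}^RN(\hat y_{i+1}-\hat y_i).
\]
Proposition \ref{p:link} is the combination of Lemmas \ref{l:walk} and \ref{l:round} below. We first show that slack can be traded for particles.

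\begin{lemma}\label{l:delete}
From any route $\pi$ one can delete a set $E$ of exactly $\Sigma(\pi)$ particles and obtain a route $\pi'$ with
\[
W(\pi')\le W(\pi)-\sum_{p\in E}w(p),\qquad\hat c(\pi')\le\hat c(\pi)+\sum_{p\in E}(2\delta-w(p)).
\]
\end{lemma}

\begin{proof}
If $\Sigma\ge1$, then $R\ge1$ by \eqref{e:slack}. So there is an $i\in\{1,\dots,R\}$ with $\Sigma_{i-1}+\Sigma_i\ge1$. Delete $p_i$. By \eqref{e:unit} and the triangle inequality, the merged transition has slack at least $\Sigma_{i-1}+\Sigma_i-1\ge0$. We thus get a route, and the total slack has dropped by at most $1$. The operation can therefore be done $\Sigma(\pi)$ times.

At each deletion, the sums of terms $N(\cdot)$ do not increase. We save $w_i$ in $W$ and $\hat w_i\ge w_i-\delta$ in $\hat c$, while $\hat\chi_{i-1}$ increases by at most $1$.
\end{proof}

\begin{lemma}\label{l:walk}
We have $\limsup_n|\frac1n\E\min\hat c-u_\epsilon(\theta)|\le K\delta^{1+\alpha}$.
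\end{lemma}

\begin{proof}
\emph{From a route to a walk.} Let $\pi$ be a route and $0\le i\le R$. Write $y=(\hat y_{i+1}-\hat y_i)/\delta\in\Gamma$ and $\hat\chi_0=0$. List $\|v_{i+1}-v_i\|_1$ vertical directions with sum $v_{i+1}-v_i$ (where $v_0=0$), and forward directions with sum $y+(N(y)+\hat\chi_i)\one\in\N^m$. For $i\ge1$ the list is not empty, thanks to $\hat\chi_i$. In that case follow its first direction by the jump that $p_i$ allows. Follow all other directions by steps, and then wait $\Sigma_i$ times. This leads from the line of $p_i$ to the line of $p_{i+1}$, the indices $0$ and $R+1$ standing for the initial and target lines. The total increase in abscissa is $\hat c(\pi)/\delta$. Hence
\[
0\le U_n\le\min\hat c\le W(\pi^*)+K\delta n.
\]
So $U_n/n$ is bounded in $L^2$, and $\E U_n/n\to u_\epsilon(\theta)$ by Lemma \ref{l:limit}.

\emph{From a walk to a route.} Among the walks realizing $U_n$, take one with the fewest moves. It visits no line twice. Indeed, time does not decrease along a walk and the available moves depend only on the current line. So we could remove the part between two visits and translate the rest backward along the lines.

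For each jump choose a particle in the corresponding cell. This gives distinct particles $p_1,\dots,p_R$. Consider the moves from the $i$-th jump, included, to the next one, excluded; for $i=0$, consider the moves before the first jump. Let $b_i$ be the number of backward moves among them, and let $x\in\Z^m$ be the horizontal part of the sum of their directions $e$. The table of Section \ref{s:discrete} gives $\Sigma_i\ge2b_i$, so $\pi=(p_1,\dots,p_R)$ is a route. Also $\delta\bar x=\hat y_{i+1}-\hat y_i$, and \eqref{e:N} gives $\av x\ge N(\bar x)-b_i$.

If $\hat\chi_i=1$ and $\Sigma_i=0$, all these moves are forward and $x$ is a non-zero multiple of $\one$, so $\av x\ge1$. In every case, then, $\av x\ge N(\bar x)+\hat\chi_i-2\Sigma_i$. Summing over $i$,
\begin{equation}\label{e:walk}
\hat c(\pi)\le U_n+2\delta\Sigma(\pi).
\end{equation}
Lemma \ref{l:delete} now yields
\[
\min\hat c\le U_n+\sum_{p\in E}(4\delta-w(p))\le U_n+4\delta B(\pi).
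\]
By \eqref{e:walk} and $\Sigma\le R$, Lemma \ref{l:apriori} applies to $\pi$. This ends the proof.
\end{proof}

\begin{lemma}\label{l:round}
We have $\hat c\approx W-\delta\Phi$.
\end{lemma}

\begin{proof}
Put $c=W-\delta\Phi$ and $\phi(w)=\hat w-w+\delta/2$. The function $\phi$ is $\delta$-periodic, has mean zero, and is bounded by $\delta/2$. Let $1\le i<R$, and suppose that $i+1$ is not bad. Rounding changes the differences between coordinates of $y_{i+1}-y_i$ by at most $2\delta$. Hence $L_{y_{i+1}-y_i}=L_{\hat y_{i+1}-\hat y_i}$ and $\hat\chi_i=\chi_i$. Each other transition contributes $O(\delta)$ to $\hat c-c$. Therefore, for every route,
\begin{equation}\label{e:expand}
\hat c-c=\sum_{i=1}^R\phi(w_i)+\sum_{i=1}^{R-1}L_i\big((\hat y_{i+1}-y_{i+1})-(\hat y_i-y_i)\big)+O(\delta B).
\end{equation}
Here we are free to take $L_i=L_{\hat y_{i+1}-\hat y_i}$ for all $i$, or $L_i=L_{y_{i+1}-y_i}$ for all $i$. Both sums are $O(\delta R)$, so they are integrable along minimizers. We check \eqref{e:criterion}.

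\emph{A minimizer of $\hat c$.} Label the particles of each cell in a uniformly random order. The cost $\hat c$ depends only on the cells. So we can choose a minimizer by a rule that sees only $X$, the cells and the labels. Given this information, each particle is uniform in its cell. With $L_i=L_{\hat y_{i+1}-\hat y_i}$, both sums in \eqref{e:expand} have conditional mean zero.

\emph{A minimizer of $c$.} Choose it as a function $\pi$ of $\xi$, and take $L_i=L_{y_{i+1}-y_i}$. Given $\xi$, each $\hat y_i-y_i$ is uniform in $-\delta F$. So the second sum has mean zero.

For the first sum, let $M$ be the minimum of $c$ in $\xi$. Fix $q=(y,v,s)$ and add the particle $p=(y,w,v,s)$ to $\xi$. The least cost of a route through $p$ has the form $w+Q(q)$, where $Q(q)$ does not depend on $w$. Put $\Theta(q)=(M-Q(q))_+$. Then $p$ is on every minimizer if $w<\Theta(q)$, and on none if $w>\Theta(q)$. By the Mecke formula, for every bounded measurable $\psi$,
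\begin{equation}\label{e:threshold}
\E\sum_{i=1}^{R(\pi)}\psi(w_i)=\int\E\Big[\int_0^{\Theta(q)}\psi(w)\,dw\Big]dq.
\end{equation}
We have $|\int_0^\Theta\phi|\le\frac\delta2\min(\Theta,\delta)$. Applying \eqref{e:threshold} to $\phi$ and then to the indicator of $[0,\delta]$ gives
\[
\Big|\E\sum_i\phi(w_i)\Big|\le\frac\delta2\,\E\#\{i:w_i\le\delta\}\le\frac\delta2\,\E B(\pi).\qedhere
\]
\end{proof}

\subsubsection{Study of $\Lambda_\theta$}

\begin{lemma}\label{l:Lambda}
\begin{enumerate}
\item We have $\Lambda_\theta(0)=f^{-1}(\theta)$. There is a real number $\rho$ such that $\Lambda_{\theta_0}(a)=\av z-\rho a+o(a)$ as $a\downarrow0$.
\item If $m\ge2$, then $\frac12\theta_0\le\rho\le\frac12K_1\gamma(z)$.
\item If $d_2=0$, then $\Lambda_\theta(\delta)=f^{-1}(\theta)-\frac12\theta\delta+O(\delta^{1+\alpha})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Minima, expectations and lower limits preserve concavity. So $\Lambda_\theta$ is concave on some interval $[0,a_0]$. Let $\pi_a$ minimize $W-a\Phi$. We have $|\Phi|\le R/2$, and $\E R(\pi_a)\le Kn$ by Lemma \ref{l:apriori}. So $\Lambda_\theta$ is also Lipschitz on $[0,a_0]$, and it has a finite right derivative at $0$. Letting $\epsilon\to0$ in Proposition \ref{p:link} identifies $\Lambda_\theta(0)$. This proves Item 1.

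If $m\ge2$, every route has $\Phi=R/2\ge S/2$. Thus
\begin{equation}\label{e:up}
\Lambda_\theta(a)\le\Lambda_\theta(0)-\tfrac12\theta a,
\end{equation}
which gives the lower bound in Item 2. For the upper bound take $\theta=\theta_0$, and let $n\to\infty$ along a sequence realizing $\Lambda_{\theta_0}(a)$. Along it, $\limsup\E W(\pi_a)/n\le\av z+Ka$. By Lemma \ref{l:moment}, $\limsup\E R(\pi_a)/n\le K_1\gamma(z)+Ka$. Since $\min(W-a\Phi)\ge\min W-aR(\pi_a)/2$, we get
\[
\Lambda_{\theta_0}(a)\ge\Lambda_{\theta_0}(0)-\tfrac a2\big(K_1\gamma(z)+Ka\big).
\]

If $d_2=0$, then $m\ge2$ and $R=S+\Sigma$. Applying Lemma \ref{l:delete} to $\pi_\delta$ gives
\[
W(\pi_\delta)-\tfrac\delta2R(\pi_\delta)\ge\min W-\tfrac\delta2S+\sum_{p\in E}\big(w(p)-\tfrac\delta2\big)\ge\min W-\tfrac\delta2S-\delta B(\pi_\delta).
\]
Item 3 follows from this, Lemma \ref{l:apriori} and \eqref{e:up}.
\end{proof}

\subsection{Proof of Theorem \ref{t:site}}\label{s:end}

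By Proposition \ref{p:link} and Lemma \ref{l:Lambda}, $u_\epsilon(\theta_0)=\av z-\rho\delta+o(\delta)$. The concave functions $f_\epsilon$ converge pointwise to the smooth function $f$. So their slopes between two points tending to $\av z$ converge to $f'(\av z)$. It follows that
\[
\frac{\sigma_\epsilon(z)}\delta=f_\epsilon(\av z)=\theta_0+f'(\av z)\rho\delta+o(\delta).
\]
If $m\ge2$, then $\delta=\epsilon^{1/m}+O(\epsilon^{3/m})$. If $m=1$, then $\delta=\epsilon+\epsilon^2/2+O(\epsilon^3)$. By \eqref{e:f}, the expansion holds with
\begin{equation}\label{e:D}
D(z)=\frac{\rho\,C\gamma(z)}{\eta(z)}\quad\text{if }m\ge2,\qquad D(z)=\frac{\rho\,C\gamma(z)}{\eta(z)}+\frac{C\gamma(z)}2\quad\text{if }m=1.
\end{equation}

Suppose now that $d_2=0$, and take $\theta=f_\epsilon(\av z)$. This belongs to $J$ for small $\epsilon$, and $u_\epsilon(\theta)=\av z$. Proposition \ref{p:link} and Item 3 of Lemma \ref{l:Lambda} give
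\[
f^{-1}(\theta)=\av z+\tfrac12\theta\delta+O(\delta^{1+\alpha}).
\]
Applying $f$, we first get $\theta=\theta_0+O(\delta)$, and then
\[
\frac{\sigma_\epsilon(z)}\delta=\theta=\theta_0+\tfrac12\theta_0f'(\av z)\delta+O(\delta^{1+\alpha}).
\]
By \eqref{e:f}, this is the second assertion of the theorem.\qed

\subsection{Proof of Lemma \ref{l:moment}}\label{s:moment}

\emph{The number of particles.} By \eqref{e:slack}, the integer vector $(v_{i+1}-v_i^+,\Sigma_i)_{0\le i<R}$ has $\ell^1$ norm at most $R$. It determines all the $(v_i,s_i)$. The number of such vectors is at most
\[
e^R\Big(\sum_{k\in\Z}e^{-|k|}\Big)^{(d_2+1)R}\le A^R,
\]
where $A$ depends only on $d$. Let $g_i\in\R_+^m$ be the image of $(y_i-y_{i-1},w_i)$ under \eqref{e:cov}, with $w_{R+1}=0$. Then $\sum_{i=1}^{R+1}g_i=n\bar z+W\one$. Put $\lambda=(2eA)^{1/m}$ and $\Psi(x)=\lambda\gamma(z)\sum_jx_j/z_j$, so that $\int_{\R_+^m}e^{-\Psi}=\lambda^{-m}$. The Mecke formula and the change of variables \eqref{e:cov} show that
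\[
Y_1=\sum_\pi\exp\big(R-\Psi(n\bar z+W\one)\big)\quad\text{satisfies}\quad\E Y_1\le\sum_{R\ge0}(eA\lambda^{-m})^R=2.
\]
Since $Y_1<\infty$, finitely many routes have $W$ below a given bound. Moreover, every route satisfies $R\le\Psi(n\bar z+W\one)+\log Y_1$. As $n\bar z+W\one=nz+(W-n\av z)\one$, this is the first inequality of the lemma with $K_1=m\lambda$.

\emph{The number of bad indices.} For two particles put
\[
\Delta(p,p')=\|y'-y\|_\infty+\|v'-v\|_1+|s'-s|+w'.
\]
This satisfies the triangle inequality. Let $p_0=o=(0,0,0,0)$. By \eqref{e:unit} and \eqref{e:slack}, every route has $\sum_{i=1}^R\Delta(p_{i-1},p_i)\le K(W+R)$.

Call $(p,p')$ a bad pair if $w'\le4\delta$, or if $m\ge2$ and the two smallest coordinates of $y'-y$ differ by at most $4\delta$. The second condition puts $y'-y$ within distance $O(\delta)$ of finitely many hyperplanes of $H$. Particles have $d+1$ coordinates. Hence, for $0<\beta\le1$ and every $p$,
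\[
\int e^{-\beta\Delta(p,p')}dp'\le K\beta^{-d-1},\qquad\int_{(p,p')\text{ bad}}e^{-\beta\Delta(p,p')}dp'\le K\delta\beta^{-d}.
\]
Choose $\beta=K'\delta^\alpha$, with $K'$ so large that the product of these two bounds is at most $1/(2e)$. Let $Y_2$ be the sum of
\[
\exp\Big(k-\beta\sum_{j=1}^{2k}\Delta(q_{j-1},q_j)\Big),\qquad q_0=o,
\]
over all $k\ge0$ and all sequences of distinct particles $q_1,\dots,q_{2k}$ in which each pair $(q_{2j-1},q_{2j})$ is bad. By the Mecke formula, $\E Y_2\le2$.

In a route, at least $(B-1)/2$ bad indices have the same parity, and they give disjoint bad pairs. By the triangle inequality, $(B-1)/2\le K\beta(W+R)+\log Y_2$. The lemma holds with $Z=1+Y_1+2Y_2$.\qed

\section{Proof of Theorem \ref{t:bond}: the bond case}\label{s:bond}

We keep the notation of Section \ref{s:site}, with $\bT_\epsilon$, $\bmu_\epsilon$ and $\bC$ in place of $T_\epsilon$, $\mu_\epsilon$ and $C$. The new feature is that an open edge imposes the direction of the jump.

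\subsection{A related discrete model}

There is now an independent Bernoulli variable $\omega(\ell,k,e)$ of mean $\epsilon$ for each line $\ell$, each $k\in\N$ and each unit vector $e$. The jump from $\ell$ with parameters $(k,e)$ is allowed when $\omega(\ell,k,e)=1$. The Appendix proves Lemma \ref{l:law} in this setting too, and Lemma \ref{l:limit} follows as before.

\subsection{A related semi-continuous model}

We take one independent copy of $\xi$ for each forward or vertical unit vector $e$, and call $e$ the \emph{type} of its particles. A particle has the following exit data.
\[
\begin{array}{c|ccc}
\text{type}&(v^+,s^+)&\zeta&\chi\\\hline
e_j\text{ forward}&(v,s+1)&\bar e_j&1/m\\
e\text{ vertical}&(v+e,s)&0&0
\end{array}
\]
Relation \eqref{e:unit} holds. Routes, $W$, $\Phi$, $B$ and $\Lambda_\theta$ are defined by the same formulas, with this $\chi$. We still have \eqref{e:slack}, $|\Phi|\le R/2$, and $\Sigma=R-S$ if $d_2=0$. The route $\pi^*$ uses particles of type $e_1$. Lemmas \ref{l:moment} and \ref{l:apriori} keep their proofs: summing over types multiplies $A$ and the integrals of Section \ref{s:moment} by at most $2d$.

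\subsection{Link between the two models}

Cells now include the type, and they define $\omega(\ell,k,e)$ for forward and vertical $e$. The variables with backward $e$ are sampled independently. With $\zeta_0=0$, put
\begin{align*}
\hat c(\pi)&=\sum_{i=1}^R(\hat w_i+\delta\chi_i)+\sum_{i=0}^RN(\hat y_{i+1}-\hat y_i-\delta\zeta_i),\\
c_\zeta(\pi)&=\sum_{i=1}^R\Big(w_i-\frac\delta2+\delta\chi_i\Big)+\sum_{i=0}^RN(y_{i+1}-y_i-\delta\zeta_i).
\end{align*}

Lemma \ref{l:delete} remains true. Indeed $N(\zeta_i)\le\chi_i$, so deleting $p_i$ lowers $\hat c$ by at least $\hat w_i$.

Lemma \ref{l:walk} remains true as well. To turn a route into a walk, jump at $p_i$ in the direction of its type. Then reach the next line by vertical, forward and waiting steps. The abscissa increases in total by $\hat c(\pi)/\delta$. Conversely, take an optimal walk that visits no line twice, and assign particles to its forward and vertical jumps only. Every backward step or jump lowers the level by at least $1$. So the number $b_i$ of backward moves strictly between the jumps of $p_i$ and $p_{i+1}$ is at most $\Sigma_i$, and we get a route. By \eqref{e:N}, the moves strictly between these jumps increase the abscissa by at least $N(\hat y_{i+1}-\hat y_i-\delta\zeta_i)/\delta-b_i$. This gives \eqref{e:walk}, and the rest of the proof is unchanged.

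The proof of Lemma \ref{l:round} gives $\hat c\approx c_\zeta$. Indeed, rounding and subtracting $\delta\zeta_i$ together change differences of coordinates by at most $3\delta<4\delta$. So \eqref{e:expand} holds with $c=c_\zeta$. Both averaging arguments then apply, with the type included in $q$.

To obtain Proposition \ref{p:link} for bonds, it remains to remove the shifts $\zeta_i$. They have mean zero, but a minimizer might favor the types that point the right way. The next lemma rules this out.

\begin{lemma}\label{l:types}
We have $c_\zeta\approx W-\delta\Phi$.
\end{lemma}

\begin{proof}
If $m=1$, the two costs are equal, so assume $m\ge2$. In both costs, replace $w_i-\delta/2$ by $h(w_i)$, where
\[
h(w)=\max(w-\delta/2,\ w/2).
\]
This changes them by at most $\delta B$, which is harmless by \eqref{e:criterion}. Call the new costs $c$ (with the shifts) and $c'$ (without them). As in \eqref{e:expand},
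\[
c'-c=\delta\sum_{i=1}^RL_i(\zeta_i)+O(\delta B),
\]
where we may take either $L_i=L_{y_{i+1}-y_i}$ or $L_i=L_{y_{i+1}-y_i-\delta\zeta_i}$.

\emph{A minimizer of $c'$.} The cost $c'$ does not distinguish between the $m$ forward types, so we choose a minimizer without looking at them. Given everything else, these types are uniform. Since $\sum_j\bar e_j=0$, the sum has mean zero for the first choice of $L_i$.

\emph{Uniqueness of the minimizer of $c$.} All terms of $c$ are non-negative, and $h(w)>0$ for $w>0$. So a sequence with non-negative slacks and a repeated particle can be shortened into a strictly cheaper route. Since $h$ is strictly increasing, routes with different sets of particles almost surely have different costs. If two minimizers contain a particle $p$, their portions up to and including $p$ have the same cost. Otherwise, exchanging these portions would give a cheaper sequence. This partial cost increases strictly along a minimizer, so it determines the order of the particles. Hence the minimizer $\pi$ is almost surely unique.

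\emph{Absence of bias.} We take the second choice of $L_i$, and we index forward particles by their \emph{exit} position. For $q=(y,v,s)$, let $p_{j,w}$ be the particle $(y-\delta\bar e_j,w,v,s)$ of type $e_j$. Let $M$ be the minimum of $c$ in $\xi$. When $p_{j,w}$ is added to $\xi$, the least cost of a route through it has the form $h(w)+Q_j(q)$. Changing $j$ affects only the transition that enters this particle, so $|Q_j-Q_{j'}|\le\delta$. Put
\[
\Theta_j(q)=h^{-1}\big((M-Q_j(q))_+\big).
\]
The particle $p_{j,w}$ is on the minimizer if $w<\Theta_j$, and is not if $w>\Theta_j$. Since $h^{-1}$ is $2$-Lipschitz, $|\Theta_j-\Theta_{j'}|\le2\delta$.

Suppose that $w<\Theta_j$ and $w'<\Theta_{j'}$. Consider the portions of the two corresponding minimizers that come after $p_{j,w}$ and after $p_{j',w'}$. They use only particles of $\xi$ and start from the same exit data, so they can be exchanged. By minimality they have the same cost. By uniqueness they coincide, outside a null set. Therefore the form $L_i$ attached to the added particle is a form $L^q$ that depends only on $q$ and $\xi$. The Mecke formula gives
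\[
\E\sum_iL_i(\zeta_i)=\int\E\Big[\sum_{j=1}^m\Theta_j(q)L^q(\bar e_j)\Big]dq.
\]
Since $\sum_jL^q(\bar e_j)=0$, we may subtract $\min_k\Theta_k$ from each $\Theta_j$. As $|L^q(\bar e_j)|\le1$, the bracket is then at most $\sum_j\min(\Theta_j,2\delta)$ in absolute value. By the Mecke formula again,
\[
\Big|\E\sum_iL_i(\zeta_i)\Big|\le\E\#\{i:w_i\le2\delta\}\le\E B(\pi).
\]
Thus \eqref{e:criterion} holds for both minimizers.
\end{proof}

\subsection{Proof of Theorem \ref{t:bond} and Proposition \ref{p:coef}}

We have shown that Proposition \ref{p:link} holds for bonds. Put $\kappa=\frac12-\frac1m$. If $m\ge2$, then $0\le\kappa\le\frac12$, and every route satisfies $\kappa S\le\kappa R\le\Phi\le R/2$. If $d_2=0$, then $\Phi=\kappa R$. So the proof of Lemma \ref{l:Lambda} gives the same three items, with $\kappa\theta_0$ as the lower bound in Item 2 and $\kappa\theta\delta$ in place of $\frac12\theta\delta$ in Item 3. The argument of Section \ref{s:end} now proves Theorem \ref{t:bond}, and $\bD(z)$ is given by \eqref{e:D} with the bond values of $C$ and $\rho$.

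We turn to Proposition \ref{p:coef}. The case $d_1=1$ follows from the homogeneity and symmetry of the time constants. The bounds for $d_1\ge2$ follow from \eqref{e:D} and Item 2 of Lemma \ref{l:Lambda}, in its site and bond versions. Finally, let $d=d_1=2$. Then $C(2,0)=2$ and $\bC(2,0)=2^{3/2}$ by \cite[Proposition 3]{BGT}. Also $\gamma(z)^2/\eta(z)=\|z\|_1/2$ and $(2+\alpha)/2=11/10$. The two theorems give the stated formulas.\qed

\appendix

\section{Proof of Lemma \ref{l:law}}

We start with the site model. Given a configuration of open sites, the \emph{closure} of a finite set is obtained by repeatedly adding the neighbors of the open sites of the current set. It is finite almost surely, since $\epsilon$ is small.

Let $V_t=\{a:T_\epsilon(0,a)\le t\}$. Let $V_0^\circ=\{0\}$, and for $t\ge1$ let $V_t^\circ$ consist of $V_{t-1}$ and its neighbors. Cutting an optimal path after the last closed site it pays for shows that $V_t$ is the closure of $V_t^\circ$. Compute this closure by examining the sites of the current set one at a time. Sites of $V_{t-1}$ can be skipped, because their neighbors are already present. Then no site is ever examined twice. So $(V_t)$ is the Markov chain in which each $V_t$ is the closure of $V_t^\circ$ in a fresh independent configuration.

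Now define sets $A_t$ by the same recursion, with the following rule. At time $t$, a site $a$ is open if $\omega(\ell,k)=1$. Here $\ell$ is the line through $(a,t)$, and $k$ is the number of points $(a',t')\in\ell$ with $0\le t'<t$ and $a'\in A_{t'}$. The set $\cA'=\{(a,t):a\in A_t\}$ is stable under steps. So it meets each line in a half-line or not at all. If $a\in A_t$, then $k$ is the rank of $(a,t)$ in this half-line, counted from $0$. Only sites of $A_t$ are examined at time $t$, so no variable $\omega(\ell,k)$ is read twice. Hence $(A_t)$ and $(V_t)$ have the same law.

It remains to see that $\cA'=\cA$. Whenever the rule adds a neighbor $a+e$ at time $t$, the point $(a+e,t)$ is reached by a jump from the first point of $\cA'$ on the line through $(a,t)$. By induction on the construction, $\cA'\subset\cA$. Conversely, a jump from the first point of $\cA'$ on a line lands in $\cA'$, by the rule. The same jump from a later point of that line lands on a forward translate, which is also in $\cA'$. So $\cA'$ is stable under all moves, and $\cA\subset\cA'$.

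In the bond model, the closure adds the other endpoint of each open edge leaving the current set. We examine an edge only when exactly one of its endpoints is in that set. If this happens at time $t$, both endpoints are in $V_{t+1}^\circ$. So each edge is examined at most once, and from one side only. Thus $V_t$ is distributed as the closure of $V_t^\circ$ in a fresh configuration of independent \emph{oriented} edges. Declare the oriented edge from $a$ to $a+e$ open at time $t$ when $\omega(\ell,k,e)=1$, with $\ell$ and $k$ as above. The two preceding paragraphs then apply unchanged.\qed

\end{document}
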